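\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{figure}{section}
\DeclareMathOperator{\crn}{cr}

\title{A short disproof of the Erd\H{o}s--Guy conjecture\\ on the crossing number of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Guy conjectured that the $n$-dimensional hypercube $Q_n$ has crossing number $\frac5{32}4^n-\lfloor\frac{n^2+1}2\rfloor2^{n-2}$. Yang, Wang, Wang and Zhou refuted this by proving a smaller upper bound. We give a short proof of their bound, using one doubling operation and an explicit drawing on eight vertices. Our drawings have fewer crossings than theirs for every $n\ge7$. In particular, $\crn(Q_7)\le1736$.
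\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crn(G)$ of a graph $G$ is the least number of crossings with which $G$ can be drawn in the plane. For the hypercubes $Q_n$, which are planar when $n\le3$, the only other known value is $\crn(Q_4)=8$ \cite{DR95}.

In 1970 Eggleton and Guy \cite{EG70} announced the bound
\begin{equation}\label{eq:EG}
\crn(Q_n)\le\frac5{32}4^n-\Big\lfloor\frac{n^2+1}2\Big\rfloor2^{n-2}.
\end{equation}
Their construction turned out to be incomplete, and Erd\H{o}s and Guy \cite{EG73} posed \eqref{eq:EG}, with equality, as a conjecture. After work of Madej \cite{M91} and of Faria and de Figueiredo \cite{FF00}, the inequality was proved by Faria, de Figueiredo, S\'ykora and Vr\v{t}o \cite{FFSV08}. Yang, Wang, Wang and Zhou then showed that it is strict for $n\ge7$.

\begin{theorem}[\cite{YWWZ}]\label{thm:old}
Let $\lambda_n=0$ for $5\le n\le12$ and $\lambda_n=1$ for $n\ge13$. For every $n\ge5$,
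\[
\crn(Q_n)\le\frac{139}{896}4^n-\Big\lfloor\frac{n^2+1}2\Big\rfloor2^{n-2}+\frac47\,2^{3\lfloor n/2\rfloor-n}+\lambda_n\Big(\frac{4^n}{24576}-\frac{4^{\lfloor n/2\rfloor}}6\Big).
\]
\end{theorem}

The proof in \cite{YWWZ} maintains several geometric invariants through two kinds of rerouting. It also depends on drawings of $Q_7$ and $Q_9$ that were adjusted by trial and are specified by pictures. We derive Theorem~\ref{thm:old} from the following stronger statement, whose proof is self-contained and can be checked by hand.

\begin{theorem}\label{thm:new}
We have $\crn(Q_5)\le56$, $\crn(Q_6)\le352$, $\crn(Q_7)\le1736$ and $\crn(Q_8)\le8096$. For every $n\ge9$,
\[
\crn(Q_n)\le\frac{3811}{24576}4^n-\Big\lfloor\frac{n^2+1}2\Big\rfloor2^{n-2}-\frac{4^{\lfloor n/2\rfloor}}6.
\]
\end{theorem}

Several ideas come from earlier work. Splitting vertices and replacing edges by parallel bunches, with the resulting count of crossings at a vertex, is the method of \cite{FFSV08,YWWZ}. The drawings of small cubes in \cite{YWWZ} consist of eight mirror-image parts. Saving a crossing by moving one curve out of its place in a bunch is the idea behind the ``enclosed cycles'' of \cite{YWWZ}, which are described there as a variant of the method of \cite{FFSV08}.

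Here we draw only one of the eight parts, so edges that leave it need no matching condition at their far ends. We raise the dimension by one at a time, with a single invariant and a single way of saving a crossing. The main new ingredient is a drawing on eight vertices that allows seven such savings at the first step and twelve more two steps later. After that, no savings are needed.

\section{Notation}

In a drawing, curves avoid all vertices other than their ends, they meet only at common ends and at finitely many crossings, and no three pass through one crossing. We allow adjacent curves to cross and two curves to cross more than once, which does not affect $\crn(G)$. The number of crossings of a drawing $D$ is $\nu(D)$. The \emph{rotation} at a vertex is the counterclockwise cyclic order of the curves leaving it.

Fix a closed disc whose boundary is divided into three intervals $L,R,B$, its \emph{sides}. An \emph{$n$-tile} is a drawing of $Q_{n-3}$ inside the disc together with three \emph{rays} $vL,vR,vB$ for each vertex $v$. The ray $vX$ is a curve from $v$ to an interior point of the side $X$. Rays meet the boundary only at their ends, and these ends are distinct. Edges and rays are both called \emph{arcs}, and $\nu$ counts all crossings between arcs. Every vertex of an $n$-tile has $n$ arcs.

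A tile is \emph{balanced} if its arcs are directed so that, at each vertex, the incoming arcs are consecutive in the rotation and their number is $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. (Orientations with the first property are known in graph drawing as bimodal.) The incoming arcs and the outgoing arcs form the two \emph{fans} of the vertex. We write a rotation with a bar between its fans. For even $n$, two arcs at a vertex are \emph{opposite} if they are $n/2$ places apart in the rotation, that is, if they have the same position in the two fans.

\section{Proof of Theorems \ref{thm:old} and \ref{thm:new}}

It is enough to construct tiles with few crossings.

\begin{lemma}\label{lem:reflect}
If $D$ is an $n$-tile, then $\crn(Q_n)\le8\,\nu(D)$.
\end{lemma}

\begin{proof}
Identify the disc with the octant $x,y,z\ge0$ of the unit sphere, one side lying in each coordinate plane. Take the images of $D$ under the eight sign changes. Their vertices are the pairs $(v,\sigma)$ with $v\in V(Q_{n-3})$ and $\sigma\in\{\pm1\}^3$. Each ray joins its mirror image to form an edge from $(v,\sigma)$ to $(v,\sigma')$, where $\sigma'$ differs from $\sigma$ in the coordinate of that side. This is a drawing of $Q_{n-3}\,\square\,Q_3=Q_n$ on the sphere with $8\,\nu(D)$ crossings.
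\end{proof}

Subsection~\ref{sec:double} describes the doubling operation. We use it in Subsection~\ref{sec:tiles} to construct an $n$-tile $\Gamma_n$ for each $n\ge5$, and we count crossings in Subsection~\ref{sec:count}.

\subsection{The doubling construction}\label{sec:double}

\begin{definition}\label{def:escort}
Let $n$ be even, let $uv$ be an edge of a balanced $n$-tile, and let $X$ be a side. The ray $uX$ is an \emph{escort} of the path $uvX$ if
\begin{enumerate}
\item[(E1)] $uX$ runs closely beside $uv$, passes $v$ along a small circle centred at $v$, and continues closely beside $vX$, keeping to one side of the path;
\item[(E2)] $vu$ and $vX$ are opposite at $v$;
\item[(E3)] $uX$ and $uv$ lie in the same fan at $u$.
\end{enumerate}
The arcs $uX$ and $uv$, which are consecutive at $u$, form a \emph{bracket} at $u$. Escorts are \emph{disjoint} if their triples $\{uX,uv,vX\}$ are pairwise disjoint. Escorts passing the same vertex use different circles.
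\end{definition}

By (E2), an escort could pass $v$ on either side at the same cost. When we double it, we send one copy each way, and this saves a crossing at $u$; see Figure~\ref{fig:escort}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,vx/.style={circle,fill,inner sep=1.3pt}]
\foreach \s in {0,6}{
\begin{scope}[xshift=\s cm]
\draw[gray!50,line width=4pt] (-2,2)--(-.55,2) (.55,2)--(2,2);
\draw (-.4,0)--(-.4,3.2) (.4,0)--(.4,3.2) (-.4,0)--(.4,0) (-.4,2)--(.4,2);
\node[vx,label=below:$u^0$] at (-.4,0) {};
\node[vx,label=below:$u^1$] at (.4,0) {};
\node[vx] at (-.4,2) {}; \node[vx] at (.4,2) {};
\node at (-.7,2.4) {$v^0$}; \node at (.75,2.4) {$v^1$};
\node at (0,3.5) {$X$};
\end{scope}}
\draw[dashed,rounded corners] (-.4,0)--(-1.5,.9)--(-1.5,3.2);
\draw[dashed,rounded corners] (.4,0)--(-1.2,1.2)--(-1.2,3.2);
\draw[dashed,rounded corners] (5.6,0)--(4.8,.9)--(4.8,3.2);
\draw[dashed,rounded corners] (6.4,0)--(7.2,.9)--(7.2,3.2);
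\end{tikzpicture}
\caption{The two copies of an escort (dashed), kept together and separated. The two grey bunches contain equally many curves.}\label{fig:escort}
\end{figure}

\begin{lemma}\label{lem:double}
Let $D$ be a balanced $n$-tile with a given set of $p$ disjoint escorts, where $p=0$ if $n$ is odd. Then there is a balanced $(n+1)$-tile $D'$ with
\[
\nu(D')=4\,\nu(D)+2^{n-3}\Big\lfloor\frac{(n-1)^2}4\Big\rfloor-p.
\]
\end{lemma}

\begin{proof}
We replace each vertex $v$ by two adjacent vertices $v^0,v^1$, each edge $uv$ by $u^0v^0$ and $u^1v^1$, and each ray $vX$ by $v^0X$ and $v^1X$. Surround each vertex of $D$ by a tiny disc that contains no crossing and lies inside all the circles used by escorts at that vertex.

\emph{Outside the discs.} Replace each arc other than the $p$ escorts by two close parallel curves, with copy $0$ on the left as seen in the direction of the arc. For an escort of $uvX$, draw one copy on each side of the doubled path. Seen in the direction of the edge between $u$ and $v$, the four curves along that edge are, from left to right,
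\[
u^0X,\quad u^0v^0,\quad u^1v^1,\quad u^1X.
\]
The outer two pass $v$ along the two halves of the escort's circle and continue on either side of the doubled ray $vX$.

We claim that this gives $4\,\nu(D)$ crossings. Away from the circles, $D$ consists of bunches of one or two parallel curves. Every bunch has doubled in size, so the number of crossings there is multiplied by $4$. Now consider the circle of an escort of $uvX$. Each of its halves between $vu$ and $vX$ is crossed by $n/2-1$ of the arcs at $v$, by (E2). Each half is also crossed once by every escort that passes $v$ on a smaller circle, since two different pairs of opposite arcs separate each other. So both halves are crossed by the same number $t$ of curves. The escort has $t$ crossings on this circle in $D$, and each of its two copies has $2t$. This proves the claim.

\emph{Inside the discs.} Deform the disc at $v$ so that $v$ is the origin, the outgoing arcs are segments in the upper half-plane, and the incoming arcs are segments in the lower half-plane. Put $v^0=(-\varepsilon,0)$ and $v^1=(\varepsilon,0)$, join them by a segment, and translate every arc to both points. We make one exception. The two arcs of a bracket, which share a fan by (E3), are drawn side by side, with the escort just west of the edge at $v^0$ and just east of the edge at $v^1$. All arcs point upwards, so west is left, and the curves leave the disc in the order prescribed above.

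Two arcs in different fans produce no crossing. Two arcs in the same fan produce exactly one, between copy $1$ of the western arc and copy $0$ of the eastern arc, unless they form a bracket, in which case they produce none. There are $2^{n-3}$ discs and $p$ brackets, and
\[
\binom{\lceil n/2\rceil}2+\binom{\lfloor n/2\rfloor}2=\Big\lfloor\frac{(n-1)^2}4\Big\rfloor .
\]
This gives the stated number of crossings.

\emph{Directions.} Give copy $0$ of each arc its old direction and copy $1$ the reverse direction. The upper arcs are now outgoing at $v^0$ and incoming at $v^1$, and the new edge lies between the upper and lower arcs at both of its ends. Directed from $v^0$ to $v^1$, it joins the upper fan at both ends. Directed the other way, it joins the lower fan at both ends. Let it join the smaller fan if $n$ is odd, and whichever fan we please if $n$ is even. Then $D'$ is balanced.
\end{proof}

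We call this operation \emph{doubling}. The next lemma shows how two doublings create new escorts. Call a fan \emph{free} if its first arc and its last arc are each either a ray or a member of a bracket at that vertex.

\begin{lemma}\label{lem:free}
Let $D$ be a balanced $6$-tile with a given set of disjoint escorts, and suppose that $q$ of its vertices have a free fan. Then $D$ can be doubled twice so that the resulting $8$-tile, after some arcs are reversed, is balanced and has $2q$ disjoint escorts.
\end{lemma}

\begin{proof}
Let $v$ have a free fan. View the picture of the first doubling at $v$ with this fan on top, turning it through $180^\circ$ if necessary. Let the new edge $N$ join this fan, and bend $N$ slightly upwards. Since the fan is free, the westernmost upper arc at the western copy of $v$ is a ray, say to the side $X$. Indeed, if a bracket is at that end of the fan, then its escort has been placed to the west of its edge. Likewise the easternmost upper arc at the eastern copy is a ray, say to $Y$. Thus the rotation at the western copy has the form
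\[
(N,\ e_1,\ e_2,\ \text{ray to }X\mid f_1,\ f_2,\ f_3),
\]
and the eastern copy shows the mirror pattern.

At both copies one fan is above the horizontal axis and the other is below it, so the second doubling can use the same axis. It gives four vertices $w_1,w_2,w_3,w_4$, from west to east. The edge $N$ becomes the two nested edges $w_1w_4$ and $w_2w_3$. The new edges $w_1w_2$ and $w_3w_4$ join the lower fans, which are the smaller ones. Keeping the names $e_i,f_i$ for copies of these arcs, we have the rotations
\begin{align*}
w_1&:\ (w_1w_4,\ e_1,\ e_2,\ w_1X\mid f_1,\ f_2,\ f_3,\ w_1w_2),\\
w_2&:\ (w_2w_3,\ e_1,\ e_2,\ w_2X\mid w_2w_1,\ f_1,\ f_2,\ f_3).
\end{align*}
Reverse the five arcs $w_1X,\ w_1w_2,\ w_2w_3,\ w_3w_4,\ w_4Y$. The fans become
\begin{align*}
w_1&:\ (w_1w_2,\ w_1w_4,\ e_1,\ e_2\mid w_1X,\ f_1,\ f_2,\ f_3),\\
w_2&:\ (e_1,\ e_2,\ w_2X,\ w_2w_1\mid f_1,\ f_2,\ f_3,\ w_2w_3),
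\end{align*}
and symmetrically at $w_4$ and $w_3$. No other vertex is affected, so the tile is still balanced.

These rotations give (E2) and (E3) for the ray $w_2X$ and the path $w_2w_1X$. For (E1), recall that the ray to $X$ was the westernmost arc of its fan, so we may draw it almost horizontally in the second doubling. Then $w_2X$ runs beside $w_2w_1$, passes just above $w_1$, and continues parallel to $w_1X$. Hence $w_2X$ is an escort of $w_2w_1X$, and by symmetry $w_3Y$ is an escort of $w_3w_4Y$. Doing this at each of the $q$ vertices gives $2q$ escorts, which are disjoint.
\end{proof}

\subsection{Construction of the tiles $\Gamma_n$}\label{sec:tiles}

We specify two tiles by coordinates. In each, we first draw a \emph{skeleton}, consisting of all arcs except the escorts. Its edges are straight segments. Its rays are half-lines, cut off by a large circle. Unless another direction is stated, a ray to $L$, $B$ or $R$ has direction $(-1,0)$, $(0,-1)$ or $(1,0)$, respectively. The side $L$ receives the directions $(-1,1)$ and $(-1,0)$, the side $B$ receives $(0,-1)$, and the side $R$ receives $(1,-1)$, $(1,0)$ and $(1,1)$. Each escort is then added on either side of its path.

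In a rotation we name each arc by its other end, list the incoming fan first, and enclose each bracket in square brackets. The order within a bracket is immaterial.

\medskip
\noindent\textbf{The tile $\Gamma_5$.} Take two adjacent vertices $1=(0,0)$ and $2=(1,0)$. Give $1R$ the direction $(1,1)$, and let $2L$ escort the path $21L$. The rotations $(L,B\mid2,R)$ at $1$ and $([1,L]\mid B,R)$ at $2$ define a balanced $4$-tile, in which (E2) and (E3) hold. Its only crossing occurs where the escort passes the vertex $1$. Let $\Gamma_5$ be its double, with $p=1$.

\medskip
\noindent\textbf{The tile $\Gamma_6$.} Place vertices $1,\dots,8$ as in Table~\ref{tab:six}. The edges are those of the cycles $1246$ and $8357$ together with the matching $18,23,45,67$, so they form $Q_3$. Give $1R$, $8L$ and $4R$ the directions $(1,1)$, $(-1,1)$ and $(1,-1)$, respectively. The seven rays $2R,6L,3R,7L,3L,6R,5L$ are escorts of the paths
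\begin{equation}\label{eq:paths}
21R,\quad 61L,\quad 38R,\quad 78L,\quad 32L,\quad 67R,\quad 54L.
\end{equation}
The skeleton is shown in Figure~\ref{fig:six}. Direct every edge from its smaller to its larger end, and direct the rays as in the table, whose rotations are read off from the coordinates.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|l|c|}
\hline
vertex & position & incoming fan & outgoing fan & free fan\\ \hline
$1$ & $(-4,4)$ & $R,\ L,\ B$ & $2,\ 6,\ 8$ & incoming\\
$2$ & $(-3,2)$ & $[1,R],\ L$ & $B,\ 4,\ 3$ & incoming\\
$3$ & $(-2,2)$ & $[2,L],\ B$ & $5,\ [8,R]$ & incoming\\
$4$ & $(-1,0)$ & $2,\ L,\ B$ & $R,\ 5,\ 6$ & none\\
$5$ & $(1,0)$ & $3,\ [4,L]$ & $B,\ R,\ 7$ & none\\
$6$ & $(2,2)$ & $[1,L],\ 4$ & $B,\ [7,R]$ & outgoing\\
$7$ & $(3,2)$ & $6,\ 5,\ B$ & $R,\ [8,L]$ & outgoing\\
$8$ & $(4,4)$ & $1,\ 3,\ 7$ & $B,\ R,\ L$ & outgoing\\ \hline
\end{tabular}
\caption{The tile $\Gamma_6$. Each row lists the arcs counterclockwise.}\label{tab:six}
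\end{table}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.85,yscale=.5,vx/.style={circle,draw,fill=white,inner sep=1.2pt,font=\small}]
\foreach \i/\x/\y in {1/-4/4,2/-3/2,3/-2/2,4/-1/0,5/1/0,6/2/2,7/3/2,8/4/4}{
  \coordinate (p\i) at (\x,\y);
  \draw (\x,\y)--(\x,-5.8);
  \node[below] at (\x,-5.8) {$B$};}
\draw (p1)--(p8) (p2)--(p4)--(p6) (p3)--(p5)--(p7) (p5)--(5.5,0) (p4)--(4.7,-5.7);
\draw[line width=1.8pt] (p2)--(p1)--(.7,8.7) (p6)--(p1)--(-5.5,4)
  (p3)--(p8)--(5.5,4) (p7)--(p8)--(-.7,8.7)
  (p3)--(-5.5,2) (p6)--(5.5,2) (p5)--(-5.5,0);
\foreach \y in {0,2,4}{\node[left] at (-5.5,\y) {$L$}; \node[right] at (5.5,\y) {$R$};}
\node[left] at (-.7,8.7) {$L$}; \node[right] at (.7,8.7) {$R$}; \node[right] at (4.7,-5.7) {$R$};
\foreach \i in {1,...,8}{\node[vx] at (p\i) {$\i$};}
\end{tikzpicture}
\caption{The skeleton of $\Gamma_6$. An escort runs beside each thick arc.}\label{fig:six}
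\end{figure}

The table shows that $\Gamma_6$ is balanced and that every bracket lies within a fan, which is (E3). It also gives (E2), since the following pairs are opposite: $(R,2)$ and $(L,6)$ at $1$; $(3,R)$ and $(7,L)$ at $8$; $(L,3)$ at $2$; $(6,R)$ at $7$; and $(L,5)$ at $4$. The paths \eqref{eq:paths} lie in the skeleton and share no arc, so the seven escorts are disjoint. Six vertices have a free fan.

\medskip
\noindent\textbf{The tiles $\Gamma_n$ for $n\ge7$.} Double $\Gamma_6$ with $p=7$ to obtain $\Gamma_7$, and double again to obtain $\Gamma_8$. By Lemma~\ref{lem:free} with $q=6$, we can arrange that $\Gamma_8$ is balanced and has twelve disjoint escorts. Double it with $p=12$ to obtain $\Gamma_9$. For $n\ge9$, let $\Gamma_{n+1}$ be a double of $\Gamma_n$ with $p=0$.

\subsection{Counting the crossings}\label{sec:count}

\begin{lemma}\label{lem:44}
$\nu(\Gamma_6)=44$.
\end{lemma}

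\begin{proof}
A crossing of the skeleton accounts for $4$, $2$ or $1$ crossings of $\Gamma_6$, according as two, one or none of its arcs lie on the paths \eqref{eq:paths}. From the coordinates, the skeleton has exactly the following crossings.
\begin{center}
\begin{tabular}{cl}
weight & crossings\\ \hline
$4$ & $1R\times8L$;\quad $16\times38$\\
$2$ & $2L\times1B$;\quad $7R\times8B$;\quad $4L\times1B,2B,3B$\\
$1$ & $35\times46$;\quad $24\times3B$;\quad $57\times6B$;\\
    & $5R\times6B,7B,8B$;\quad $4R\times5B,6B,7B,8B$
\end{tabular}
\end{center}
These contribute $2\cdot4+5\cdot2+10=28$. All other crossings lie on the small circles. Each of the seven escorts crosses two of the arcs at the vertex it passes. In addition, the two escorts passing the vertex $1$ cross each other once there, and so do the two passing $8$. The total is $28+14+2=44$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
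Lemmas~\ref{lem:double} and~\ref{lem:44} give $\nu(\Gamma_6)=44$ and
\begin{align*}
\nu(\Gamma_5)&=4\cdot1+2\cdot2-1=7, &
\nu(\Gamma_7)&=4\cdot44+8\cdot6-7=217,\\
\nu(\Gamma_8)&=4\cdot217+16\cdot9=1012, &
\nu(\Gamma_9)&=4\cdot1012+32\cdot12-12=4420.
\end{align*}
By Lemma~\ref{lem:reflect}, this proves the bounds for $5\le n\le8$. For $n\ge9$ put
\[
c_n=8\,\nu(\Gamma_n)+\Big\lfloor\frac{n^2+1}2\Big\rfloor2^{n-2}.
\]
Lemma~\ref{lem:double} with $p=0$ gives
\[
c_{n+1}-4c_n=2^{n-2}\cdot
\begin{cases}
(n-1)^2+(n+1)^2-2(n^2+1), & n\text{ odd},\\
(n^2-2n)+(n^2+2n+2)-2n^2, & n\text{ even}.
\end{cases}
\]
This equals $0$ for odd $n$ and $2^{n-1}$ for even $n$. Hence $c_n+\frac16\,4^{\lfloor n/2\rfloor}$ is multiplied by $4$ at each step. Since $c_9=35360+41\cdot128=40608$, its value at $n=9$ is $\frac{121952}3=\frac{3811}{24576}4^9$. Therefore $c_n=\frac{3811}{24576}4^n-\frac16\,4^{\lfloor n/2\rfloor}$ for all $n\ge9$, and Lemma~\ref{lem:reflect} completes the proof.
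\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:old}]
For $n=5,6,7,8$ the asserted bound equals $56$, $352$, $1744$, $8128$, and Theorem~\ref{thm:new} applies. For $n\ge9$ we have
\[
\frac{3811}{24576}=\frac{26677}{172032}<\frac{26688}{172032}=\frac{139}{896}
\qquad\text{and}\qquad
-\frac{4^{\lfloor n/2\rfloor}}6\le\lambda_n\Big(\frac{4^n}{24576}-\frac{4^{\lfloor n/2\rfloor}}6\Big).
\]
So the bound of Theorem~\ref{thm:new} is the smaller of the two.
\end{proof}

\section{Concluding remarks}

For $n\ge9$, the value conjectured by Erd\H{o}s and Guy exceeds the number of crossings in our drawing by
\[
\frac{29}{24576}4^n+\frac{4^{\lfloor n/2\rfloor}}6.
\]
The coefficient of $4^n$ is $0.15625$ in the conjecture, about $0.155175$ in Theorem~\ref{thm:old} for large $n$, and about $0.155070$ in Theorem~\ref{thm:new}. We do not claim that our drawings are optimal. We used no escorts after $\Gamma_8$, and finding one in a later tile would lower the coefficient again. The lower bound of S\'ykora and Vr\v{t}o \cite{SV93} has coefficient $1/20$, so a wide gap remains. Table~\ref{tab:compare} compares the three expressions for small $n$.

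\begin{table}[ht]
\centering
\begin{tabular}{|r|r|r|r|}
\hline
$n$ & Conjecture & Theorem~\ref{thm:old} & Theorem~\ref{thm:new}\\ \hline
5 & 56 & 56 & 56\\
6 & 352 & 352 & 352\\
7 & 1760 & 1744 & 1736\\
8 & 8192 & 8128 & 8096\\
9 & 35712 & 35424 & 35360\\
10 & 151040 & 149888 & 149632\\
11 & 624128 & 619456 & 619008\\
12 & 2547712 & 2529024 & 2527232\\
13 & 10311680 & 10238848 & 10231808\\ \hline
\end{tabular}
\caption{The conjectured values and the two upper bounds.}\label{tab:compare}
\end{table}

\end{document}
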